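\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\def\St{\operatorname{St}}
\def\sign{\operatorname{sign}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}
\title[Arnold-type Invariants and Intersection Numbers]
{Arnold-type Invariants of Curves on Surfaces and Intersection Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Tchernov determined which systems of jumps define $\St$-, $J^+$- and
$J^-$-type invariants of generic curves on an arbitrary surface. We give a
short proof of his criterion, for the three types at once. One cobordism
argument takes the place of both the analysis of codimension two
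singularities and the parametric $h$-principle.
\end{abstract}

\maketitle

Throughout, $F$ is a connected smooth surface. It may be noncompact or
nonorientable, and it may have boundary.

\section{Introduction}
A generic deformation of an immersed circle on $F$ passes through finitely
many triple points, direct self-tangencies and inverse self-tangencies.
V.~Arnold~\cite{Arnold} gave signs to these events and showed that in the
plane their algebraic numbers depend only on the ends of the deformation.
This defines his invariants $\St$, $J^+$ and $J^-$. On a general surface an
event also has a homotopy type, since the singular point cuts the curve into
loops. One may therefore prescribe a jump for each type and ask for an
invariant with these jumps. V.~Tchernov~\cite{Tchernov} proved that it exists
exactly when the jumps add up to zero along one explicit loop of curves, or
along two such loops for orientation preserving curves on the Klein bottle.

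The proof in~\cite{Tchernov} has three stages. The bifurcation diagrams of
the codimension two singularities show that the total jump along a loop of
curves is invariant under homotopy of the loop. The parametric $h$-principle
and a result of Hansen identify the fundamental group of the space of curves
with a centralizer in $\pi_1(STF)$, where $STF$ is the unit tangent bundle.
The centralizer is then studied by means of Preissman's theorem, with separate
calculations for the sphere, the projective plane, the torus and the Klein
bottle.

We replace the first two stages by one elementary lemma. The velocity vectors
of a loop of curves define a map of a torus to $STF$. We write the total jump
as an intersection number, and observe that this number makes sense for
\emph{every} map of a torus to $STF$. Thus a homotopy of such maps does not
have to be realized by immersions, and no two-parameter family of curves is
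ever examined. In the third stage we compute no centralizers. It is enough to
know that a surface with noncyclic Abelian fundamental group is a torus. The
tools used are transversality, covering spaces and the classification of
surfaces.

The theorem is Tchernov's, and similar results were found independently by
A.~Inshakov~\cite{Inshakov}. Both authors computed the homotopy groups of the
space of curves~\cite{Inshakov2,Tchernov2}, and the method of~\cite{Tchernov}
was carried over to wave fronts in~\cite{Tchernov3}. From~\cite{Tchernov} we
keep the trajectory of a marked point, the use of $\pi_2(STF)=0$, the passage
to powers of a loop, and the model loops of Section~\ref{pfzero}. Counting
intersection points with homotopy labels is a standard device; see
A.~Hatcher and F.~Quinn~\cite{HQ} and, closest to our setting, the affine
linking invariants of V.~Chernov and Yu.~Rudyak~\cite{CR}. For three different
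plane curves, triple point crossings are counted by the degree of a map in the
theory of ornaments~\cite{Vassiliev}. The idea that tangent data control the
boundary of a configuration space is familiar from~\cite{HH} and~\cite{BCSS}.
What we add is the direct proof of Lemma~\ref{tangent} and the resulting
shorter route to the theorem.

\section{Arnold's Signs}
\subsection{Curves and generic paths.}
Let $S^1=\R/\Z$. A \emph{curve} is a smooth immersion $\xi:S^1\to F$. It is
\emph{generic} if all its multiple points are transverse double points. Fix a
Riemannian metric on $F$, and let $STF$ and $PTF$ be the bundles of unit
tangent vectors and of tangent lines. The direction of the velocity lifts
$\xi$ to a loop $\vec\xi$ in $STF$, and hence to a loop in $PTF$.

A smooth path of curves $q=(q_t)$ with generic ends is called \emph{generic}
if $q_t$ is generic for all but finitely many $t$, and at each exceptional
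moment exactly one of the following \emph{crossings} takes place.

a) Three pairwise transverse branches meet, and the intersection point of two
of them passes through the third with nonzero relative normal velocity.

b) Two branches have a tangency of order one and nonzero relative normal
velocity. The tangency is \emph{direct} if the branches are equally directed,
and \emph{inverse} otherwise.

By transversality, a path with generic ends becomes generic after a small
perturbation fixing the ends. We regard a loop of curves $q$ as a smooth map
$(s,t)\mapsto q_t(s)$ of the torus $S^1\times S^1$, and write $\vec q$ for
its lift $(s,t)\mapsto\vec q_t(s)$ to $STF$. Before multiplying paths we make
them stationary near their ends.

\begin{defin}[of the sign of a crossing, Arnold~\cite{Arnold}]\label{signs}
A tangency crossing has sign $+1$ if it creates two double points, and $-1$
if it destroys two. Just after a triple point crossing the three branches
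bound a small triangle. Go around it so that its sides occur in the cyclic
order in which the curve visits them. If $\nu$ sides are then traversed in the
direction of the curve, the sign of the crossing is $(-1)^\nu$.
\end{defin}

\section{Arnold-type Invariants of Curves on Surfaces}
\subsection{Homotopy classes of crossings.}
Let $B_k$ be a bouquet of $k$ oriented, cyclically ordered circles. Denote by
$\mathcal T$, $\mathcal T^+$ and $\mathcal T^-$ the sets of free homotopy
classes of maps
\[
B_3\to F,\qquad B_2\to STF,\qquad B_2\to PTF,
\]
respectively, taken up to cyclic permutation of the circles. A triple point
cuts a curve into three loops and so has a class in $\mathcal T$. A direct
tangency cuts the lift of the curve to $STF$ into two loops and has a class in
$\mathcal T^+$. In the same way the lift to $PTF$ gives an inverse tangency a
class in $\mathcal T^-$. These are the $T$-, $T^+$- and $T^-$-equivalence
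classes of~\cite{Tchernov}. (There only the classes realized by curves are
considered. A function on those classes may be extended by zero.)

\subsection{The integrability criterion.}
Fix a function $\psi$ on $\mathcal T\sqcup\mathcal T^+\sqcup\mathcal T^-$
with values in $\Z$, or in any torsion free Abelian group. For a generic path
$q$ put
\[
\Delta(q)=\sum_{x}\sign(x)\,\psi([x]),
\]
where $x$ runs over the crossings of $q$ and $[x]$ is the class of $x$. Let
$\mathcal C$ be a connected component of the space of curves. An
\emph{integral} of $\psi$ on $\mathcal C$ is a function $V$ on the generic
curves of $\mathcal C$ such that $V(q_1)-V(q_0)=\Delta(q)$ for every generic
path $q$ in $\mathcal C$. The invariants $\overline{\St}$, $\overline{J^+}$
and $\overline{J^-}$ of~\cite{Tchernov} are the integrals of functions
supported on $\mathcal T$, $\mathcal T^+$ and $\mathcal T^-$, respectively.

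The criterion involves two loops based at a generic curve $\xi$. Both are
perturbed to be generic. By Lemma~\ref{tangent} below, the value of $\Delta$
does not depend on the perturbation.

\begin{emf}\label{gamma1}{\em The kink loop $\gamma_1$.\/}
Create two small opposite kinks on $\xi$. Move one of them around the curve,
keeping the curve fixed away from the moving kink, until it is back in its
initial position. This takes one circuit if $\xi$ preserves orientation and
two if $\xi$ reverses it. Then undo the creation of the kinks.
\end{emf}

\begin{emf}\label{gamma2}{\em The translation loop $\gamma_2$.\/}
Write the Klein bottle $K$ as the quotient of $\R^2$ by the group generated by
\[
(x,y)\mapsto(x,y+1)\quad\text{and}\quad(x,y)\mapsto(x+1,-y).
\]
Its orientation preserving elements are the translations by $(2i,j)$, where
$i,j\in\Z$. For an orientation preserving curve $\xi$ on $K$ choose a lift
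$\tilde\xi:\R\to\R^2$. The projections of $\tilde\xi+(0,t)$, $0\le t\le1$,
are closed curves, and they form the loop $\gamma_2$.
\end{emf}

\begin{thm}[Tchernov~\cite{Tchernov}]\label{main}
For any generic curve $\xi\in\mathcal C$ the following are equivalent.
\begin{description}
\item[\textrm{I}] The function $\psi$ has an integral on $\mathcal C$.
\item[\textrm{II}] $\Delta(\gamma_1)=0$, and, if $F=K$ and $\xi$ preserves
orientation, also $\Delta(\gamma_2)=0$.
\end{description}
The integral is unique up to an additive constant.
\end{thm}

The proof is given in Section~\ref{pfmain}.

\begin{remarks}
Taking $\psi$ supported on one of the three sets gives Theorems~3.2.4, 4.2.1
and~5.2.1 of~\cite{Tchernov}.

When $\xi$ is orientation reversing or contractible, the proof of \textrm{I}
makes no use of \textrm{II}. So on such components every $\psi$ has an
integral. This covers all curves on $\R^2$, $S^2$ and $\R P^2$. In particular
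the existence of Arnold's planar invariants is proved along the way.
\end{remarks}

\section{Proofs}
An isotopy of embeddings pushes $F$ into its interior and changes neither the
signs nor the classes of crossings. We therefore assume that $F$ has no
boundary.

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}
If an integral exists, then $\Delta$ vanishes on all generic loops in
$\mathcal C$, so \textrm{I} implies \textrm{II}. Any generic
$\xi'\in\mathcal C$ is the end of a generic path $q$ starting at $\xi$, and an
integral has to satisfy $V(\xi')=V(\xi)+\Delta(q)$. This gives uniqueness.
Since $\Delta$ is additive and changes sign when a path is reversed, the same
formula defines an integral as soon as $\Delta$ vanishes on the generic loops
based at $\xi$. Hence the theorem follows from the second of the two lemmas
below, which we deduce from the first.
\qed

\begin{lem}\label{tangent}
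Let $p$ and $q$ be generic loops of curves, possibly based at different
curves. If $\vec p,\vec q:S^1\times S^1\to STF$ are homotopic, then
$\Delta(p)=\Delta(q)$.
\end{lem}

\begin{lem}\label{zero}
If \textrm{II} holds, then $\Delta(q)=0$ for every generic loop $q$ based at
$\xi$.
\end{lem}

\subsection{Proof of Lemma~\ref{tangent}}\label{pftangent}
Write $\Delta=\Delta_2+\Delta_3$, where $\Delta_k$ collects the crossings
with $k$ branches, and fix $k\in\{2,3\}$. Put $X=F$ if $k=3$ and $X=PTF$ if
$k=2$. For an immersed arc $\beta$ in $F$, let $\hat\beta$ be the
corresponding arc in $X$, that is, $\beta$ itself or its tangent line lift.

The diagonal $D=\{x_1=\dots=x_k\}\subset X^k$ has codimension $k+1$. We
coorient it by the local equations $(x_2-x_1,\dots,x_k-x_1)$. For $k=3$ any
chart of $F$ may be used, because a change of chart with differential $L$
acts on the normal space by $L\oplus L$. For $k=2$ we use the charts
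$(x,y,\mu)$, where $(x,y)$ is a chart of $F$ and $\mu=dy/dx$ is the slope.
A change of such charts multiplies $\alpha=dy-\mu\,dx$ by a nonvanishing
function, and $\alpha\wedge d\alpha=-dx\wedge dy\wedge d\mu$ by the square of
that function. So the coorientation is well defined in both cases, whether or
not $F$ is orientable.

\begin{prop}\label{local}
Consider a crossing with $k$ branches in a generic path $q$. Number the
branches in their cyclic order, starting from any one. At the corresponding
point the map
\[
(t,s_1,\dots,s_k)\mapsto\bigl(\hat q_t(s_1),\dots,\hat q_t(s_k)\bigr)
\]
is transverse to $D$. The intersection sign equals the sign of the crossing
for a triple point or an inverse tangency, and is opposite to it for a direct
tangency.
\end{prop}

\begin{proof}
Let the crossing occur at $t=0$. The intersection sign is not affected by a
$t$-dependent change of chart on $F$, or by $t$-dependent orientation
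preserving changes of the parameters $s_i$.

For $k=3$ we may thus take the branches to be $(s_1,0)$, $(0,s_2)$ and, to
first order, $(as_3+ct,\,bs_3)$, with $abc\ne0$. The equations of $D$ become
\[
(-s_1,\ s_2,\ as_3+ct-s_1,\ bs_3),
\]
with Jacobian $-bc$ in the variables $(t,s_1,s_2,s_3)$. For small $t>0$ the
triangle has, to first order, the vertices $(ct,0)$, $(0,0)$, $(0,-bct/a)$.
Going through them in this order we traverse the sides $1,2,3$, and their
parameters change by $-ct$, $-bct/a$ and $ct/a$. The product of these numbers
has the sign of $bc$. Hence $(-1)^{3-\nu}=\sign(bc)$, that is,
$(-1)^\nu=\sign(-bc)$.

For $k=2$ take the branches to be $(s_1,0)$ and $(es_2,\,y(es_2,t))$, where
$e=1$ for a direct tangency and $e=-1$ for an inverse one. At the origin
$y=y_x=0$, while $a=y_{xx}$ and $c=y_t$ are nonzero. With $b=y_{xt}$, the
equations of $D$ are to first order
\[
(es_2-s_1,\ ct,\ aes_2+bt),
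\]
with Jacobian $ace$ in the variables $(t,s_1,s_2)$. The two double points
exist for small $t>0$ exactly when $ac<0$. So the sign of the crossing is
$\sign(-ac)$.
\end{proof}

\begin{emf}\label{arcs}{\em From vectors to short arcs.\/}
By hypothesis there is a smooth family of nonzero tangent vectors
$v_\lambda(s,t)$, $\lambda\in[0,1]$, with $v_0(s,t)=p_t'(s)$ and
$v_1(s,t)=q_t'(s)$. Let $x_\lambda(s,t)\in F$ be their base points. We extend
each vector to a short arc. Embed $F$ in some $\R^N$, and let $\rho$ be the
retraction of a tubular neighborhood onto $F$. Let
$R_p=p_t(s+r)-p_t(s)-rp_t'(s)$, define $R_q$ likewise, and put
\[
A_{\lambda,t}(s,r)=\rho\bigl(x_\lambda(s,t)+r\,v_\lambda(s,t)
+(1-\lambda)R_p+\lambda R_q\bigr).
\]
Then
\begin{equation}\label{ends}
A_{0,t}(s,r)=p_t(s+r),\qquad A_{1,t}(s,r)=q_t(s+r).
\end{equation}
At $r=0$ we have $\partial_rA=v_\lambda\ne0$. By compactness there is
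$\eps\in(0,1)$ such that all the arcs $r\mapsto A_{\lambda,t}(s,r)$,
$|r|\le\eps$, are defined and \emph{embedded}. Let
$r\mapsto\hat A_{\lambda,t}(s,r)$ be the corresponding arcs in $X$. Decrease
$\eps$ so that, at each crossing of $p$ or $q$, the preimages of the singular
point are more than $\eps$ apart on $S^1$.
\end{emf}

\begin{emf}\label{evaluation}{\em The evaluation map.\/}
Let $P$ be the set of $(s_1,\dots,s_k)\in\R^k$ with
\[
s_1\le\dots\le s_k\le s_{k+1}:=s_1+1,
\]
modulo simultaneous integer shifts. It is the product of a circle and a closed
simplex, and is oriented by $ds_1\wedge\dots\wedge ds_k$. Define functions on
$P$ by
\[
r_i=\eps\Bigl(\frac{i-1}{k}-(s_i-s_1)\Bigr),\qquad i=1,\dots,k+1.
\]
Note that $|r_i|\le\eps$ and $r_{k+1}=r_1=0$. Define
$G:[0,1]\times S^1\times P\to X^k$ by
\[
G(\lambda,t,s_1,\dots,s_k)=
\bigl(\hat A_{\lambda,t}(s_1,r_1),\dots,\hat A_{\lambda,t}(s_k,r_k)\bigr).
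\]
The compact set $Z=G^{-1}(D)$ has two properties.

a) \emph{It has no points over $\partial P$.} Indeed, on $\partial P$ we have
$s_i=s_{i+1}$ for some $i\le k$, and then $r_{i+1}-r_i=\eps/k$. So the entries
of $G$ numbered $i$ and $i+1$ (modulo $k$) lie over two different points of
one embedded arc.

b) \emph{Its points with $\lambda=0$ are the $k$-branch crossings of $p$, each
taken $k$ times.} Indeed, by~\eqref{ends} the entries of $G$ at $\lambda=0$
are $\hat p_t(u_i)$, where $u_i=s_i+r_i$. We have
\[
u_1=s_1,\qquad u_{i+1}-u_i=(1-\eps)(s_{i+1}-s_i)+\eps/k.
\]
Thus $(s_i)\mapsto(u_i)$ is an orientation preserving diffeomorphism of $P$
onto the part of $P$ where all gaps are at least $\eps/k$. By the choice of
$\eps$, each crossing occurs in this part once for each choice of its first
branch. The same holds for $\lambda=1$ and $q$.
\end{emf}

\begin{emf}\label{weights}{\em Weights.\/}
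Given $z=(\lambda,t,s_1,\dots,s_k)\in Z$, consider the $k$ straight segments
from $(s_i,r_i)$ to $(s_{i+1},r_{i+1})$ in $\R\times[-\eps,\eps]$. The map
$\hat A_{\lambda,t}$ takes them to $k$ loops with a common base point. This
gives a class in $\mathcal T$ if $k=3$ and in $\mathcal T^-$ if $k=2$. Let
$w(z)$ be the value of $\psi$ on this class, with one exception. If $k=2$, the
vectors $\partial_rA_{\lambda,t}$ at $(s_1,r_1)$ and $(s_2,r_2)$ are parallel,
and they may be equally directed. In that case the direction of
$\partial_rA_{\lambda,t}$ takes the two segments to a bouquet in $STF$, and we
let $w(z)$ be the value of $-\psi$ on its class in $\mathcal T^+$.

The exceptional case is open and closed in $Z$, and nearby maps of a bouquet
to a manifold are homotopic. Hence $w$ is locally constant on $Z$. At
$\lambda=0,1$ the bouquets just described are, by~\eqref{ends}, those of the
crossings. By b) and Proposition~\ref{local}, the restrictions of $G$ to
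$\lambda=0$ and $\lambda=1$ are transverse to $D$, and their intersection
numbers with $D$, weighted by $w$, are $k\Delta_k(p)$ and $k\Delta_k(q)$.
\end{emf}

\begin{emf}{\em The cobordism.\/}
Since $Z$ is compact, $w$ extends to a locally constant function on a
neighborhood $U$ of $Z$. By a) we may take $U$ to have no points over
$\partial P$. Perturb $G$, keeping it fixed at $\lambda=0,1$, so that it
becomes transverse to $D$ and the preimage of $D$ stays in $U$. The domain is
oriented and $D$ is cooriented, so this preimage is a compact oriented
$1$-manifold. Its boundary lies at $\lambda=0,1$, and $w$ is constant on each
of its components. Every component therefore contributes equally to the two
weighted intersection numbers. Thus $k\Delta_k(p)=k\Delta_k(q)$, and we may
cancel $k$ because the group of values is torsion free.
\qed
\end{emf}

\subsection{Proof of Lemma~\ref{zero}}\label{pfzero}
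We use three classical facts about connected surfaces without boundary. A
simply connected one is $\R^2$ or $S^2$. A noncompact one has free fundamental
group. A closed one with Abelian fundamental group is $S^2$, $\R P^2$ or the
torus.

\begin{emf}\label{traces}{\em Traces.\/}
The \emph{trace} $\tau(q)\in\pi_1(STF,\vec q_0(0))$ of a loop of curves $q$ is
the class of $t\mapsto\vec q_t(0)$. Let $h(q)$ be its image in $\pi_1(F)$.
Both are multiplicative in $q$. The classes $[\vec q_0]$ and $\tau(q)$
commute, being the images under $\vec q$ of the two generators of the
fundamental group of the torus.

The space $STF$ is covered by $\R^2\times S^1$ or by $STS^2=\R P^3$, so
$\pi_2(STF)=0$. Hence two maps of the torus to $STF$ that are homotopic on the
$1$-skeleton are homotopic. By Lemma~\ref{tangent}, for generic loops $p,q$
with $\vec p_0(0)=\vec q_0(0)$,
\begin{equation}\label{compare}
[\vec p_0]=[\vec q_0]\ \text{ and }\ \tau(p)=\tau(q)
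\quad\Longrightarrow\quad\Delta(p)=\Delta(q).
\end{equation}

The kernel of $\pi_1(STF)\to\pi_1(F)$ is generated by the class $f$ of the
fiber. If $\xi$ preserves orientation, then $\tau(\gamma_1)=f^{\pm1}$. Indeed,
while the kink passes the point with parameter $0$, this point stays in a
small disc and the velocity vector at it makes one full turn. If $\xi$
reverses orientation, then transport along $\xi$ reverses the fiber, so
$[\vec\xi]f[\vec\xi]^{-1}=f^{-1}$.
\end{emf}

\begin{emf}\label{reduction}{\em Reduction to $\pi_1(F)$.\/}
Let $q$ be a generic loop based at $\xi$. To prove that $\Delta(q)=0$ it
suffices to find a generic loop $p$ based at $\xi$ with
\begin{equation}\label{goal}
\Delta(p)=0\quad\text{and}\quad h(p)=h(q)^n\ \text{ for some }n\ne0.
\end{equation}
Indeed, the loop $\ell=q^np^{-1}$ then has $\Delta(\ell)=n\Delta(q)$ and
$\tau(\ell)=f^j$ for some $j$. If $\xi$ preserves orientation,
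then~\eqref{compare} gives $\Delta(\ell)=\pm j\Delta(\gamma_1)=0$. If $\xi$
reverses orientation, then $f^j=f^{-j}$, because $\tau(\ell)$ commutes with
$[\vec\xi]$. So $\ell^2$ has the trace of the constant loop, and
$2\Delta(\ell)=0$ by~\eqref{compare}. In both cases $\Delta(q)=0$.

Let $H\subset\pi_1(F)$ be the Abelian subgroup generated by $[\xi]$ and
$h(q)$. It is the fundamental group of a surface covering $F$. Hence either
$H$ is cyclic or this covering surface is a torus, and the next three cases
are exhaustive.
\end{emf}

\begin{emf}{\em Case of cyclic $H$ and $[\xi]\ne1$.\/}
Here $[\xi]$ generates a subgroup of finite index in $H$, so
$h(q)^n=[\xi]^m$ for some $m$ and some $n\ne0$. The loop $p_t(s)=\xi(s+mt)$
has no crossings and satisfies~\eqref{goal}.
\end{emf}

\begin{emf}{\em Case of a covering torus.\/}
Now $F$ is closed and $\chi(F)=0$. So $F=\R^2/\Gamma$, where $\Gamma$ is a
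lattice or the group of~\ref{gamma2}. The classes $[\xi]$ and $h(q)$ lift to
loops on the covering torus. Hence they preserve orientation and act on $\R^2$
as translations. Fix a lift $\tilde\xi$ of $\xi$, the one from~\ref{gamma2} if
$F=K$. For a translation $g\in\Gamma$ the projections of $\tilde\xi+tg$,
$0\le t\le 1$, form a loop $\sigma_g$ with $h(\sigma_g)=g$.

If $F$ is a torus, then $p=\sigma_{h(q)}$ is induced by an isotopy of $F$. It
has no crossings and satisfies~\eqref{goal}. If $F=K$, then $h(q)=(2i,j)$ for
some $i,j$. Horizontal translations commute with $\Gamma$, so $\sigma_{(2,0)}$
is induced by an isotopy of $K$ and has no crossings. Since
$\Delta(\gamma_2)=0$ by \textrm{II}, the loop
$p=\sigma_{(2,0)}^{\,i}\gamma_2^{\,j}$ satisfies~\eqref{goal}.
\end{emf}

\begin{emf}{\em Case $[\xi]=1$.\/}
Here we apply~\eqref{compare} directly. Represent $\tau(q^2)$ by a smooth loop
of unit vectors $e_1(t)$ at points $x(t)\in F$. The loop $x(t)$ represents a
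square and so preserves orientation. Hence $e_1(t)$ extends to a loop of
orthonormal frames $(e_1(t),e_2(t))$. Take a generic plane curve
$\eta=(\eta_1,\eta_2)$ with $\eta(0)=0$ and $\eta'(0)=(1,0)$, and put
\[
p_t(s)=\exp_{x(t)}\bigl(\delta\eta_1(s)\,e_1(t)+\delta\eta_2(s)\,e_2(t)\bigr).
\]
For small $\delta>0$ each $p_t$ is a copy of $\eta$ in an embedded disc, so
$\Delta(p)=0$. Also $\vec p_t(0)=e_1(t)$, so $\tau(p)=\tau(q^2)$. Finally,
$[\vec p_0]=f^{m}$, where $m$ is the rotation number of $\eta$ and the fiber
is oriented by $(e_1(0),e_2(0))$. Every integer is the rotation number of a
generic plane curve, and $[\vec\xi]$ is a power of $f$. We can therefore
choose $\eta$ so that $[\vec p_0]=[\vec\xi]$. Then~\eqref{compare} gives
$2\Delta(q)=\Delta(p)=0$.

This proves Lemma~\ref{zero}, and with it Theorem~\ref{main}.
\qed
\end{emf}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I.~Arnold, \emph{Plane curves, their invariants, perestroikas and
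classifications}, Singularities and Bifurcations, Adv. Soviet Math.
\textbf{21}, Amer. Math. Soc., 1994, 33--91.

\bibitem{BCSS}
R.~Budney, J.~Conant, K.~P.~Scannell and D.~Sinha, \emph{New perspectives on
self-linking}, Adv. Math. \textbf{191} (2005), 78--113; arXiv:math/0303034.

\bibitem{CR}
V.~V.~Chernov and Yu.~B.~Rudyak, \emph{Toward a general theory of linking
invariants}, Geom. Topol. \textbf{9} (2005), 1881--1913; arXiv:math/0302295.

\bibitem{HH}
A.~Haefliger and M.~W.~Hirsch, \emph{Immersions in the stable range}, Ann. of
Math. (2) \textbf{75} (1962), 231--241.

\bibitem{HQ}
A.~Hatcher and F.~Quinn, \emph{Bordism invariants of intersections of
submanifolds}, Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

\bibitem{Inshakov2}
A.~V.~Inshakov, \emph{Homotopy groups of spaces of curves on two-dimensional
manifolds}, Russian Math. Surveys \textbf{53} (1998), no.~2, 390--391.

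\bibitem{Inshakov}
A.~V.~Inshakov, \emph{Invariants of types $j^+$, $j^-$, and $\mathrm{st}$ for
smooth curves on two-dimensional manifolds}, Funct. Anal. Appl. \textbf{33}
(1999), no.~3, 189--198.

\bibitem{Tchernov}
V.~Tchernov, \emph{Arnold-type invariants of curves on surfaces}, J. Knot
Theory Ramifications \textbf{8} (1999), no.~1, 71--97; arXiv:math/9906125.
(Statement numbers refer to the arXiv version.)

\bibitem{Tchernov2}
V.~Tchernov, \emph{Homotopy groups of the space of curves on a surface}, Math.
Scand. \textbf{86} (2000); arXiv:math/9906123.

\bibitem{Tchernov3}
V.~Tchernov, \emph{Arnold-type invariants of wave fronts on surfaces},
Topology \textbf{41} (2002), 1--45; arXiv:math/9901133.

\bibitem{Vassiliev}
V.~A.~Vassiliev, \emph{Invariants of ornaments}, Singularities and
Bifurcations, Adv. Soviet Math. \textbf{21}, Amer. Math. Soc., 1994, 225--262.

\end{thebibliography}

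\end{document}
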